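\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Unzipping Convex and Orthogonal Polyhedra\\ with Long Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two classes of polyhedra can be cut along a single simple path and laid flat as a simple polygon. The first consists of all convex polyhedra that have a simple closed geodesic. It follows that every convex polyhedron can be unzipped after an arbitrarily thin belt is inserted. The second consists of all genus-0 orthogonal polyhedra with no vertex of total angle $3\pi$, and includes all simple orthogonal polyhedra. We do not settle the unzipping problem for all convex polyhedra.
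\end{abstract}

\section{Introduction}

An \emph{unzipping}, or \emph{zipper unfolding}, of a polyhedron cuts the surface along one simple path so that it opens to a nonoverlapping polygon, a \emph{net}. Paths that follow edges were first studied by Shephard~\cite{She75}. They suffice for the Platonic and Archimedean solids~\cite{Zip10}, but not for all domes~\cite{DDU13} or all polycubes~\cite{DDEO20}. Demaine et al.~\cite{Zip10} asked whether every convex polyhedron has an unzipping when the path may cross faces, and this question is open~\cite{OR19}. Spiral cuts, a natural candidate, often lead to overlap~\cite{OR15}. For nonconvex polyhedra the answer is negative, because a path cannot resolve a vertex of total angle greater than $4\pi$~\cite{OR18}.

Much more is known when the cuts may branch. The star unfolding gives a net for every convex polyhedron~\cite{AO92}. Spiraling strips give nets for orthogonal polyhedra of genus zero~\cite{DFO07,CY15} and of genus at most two~\cite{DDFO17}. Any cut tree can be turned into a path by replacing its side branches with out-and-back detours. However, each detour frees a sliver of surface that now hangs from a different part of the net, where it may cause overlap.

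In this paper we control such slivers by winding the cut many times around flat cylinders, which carries the bulky parts of the net far away from one another. Section~\ref{sec:convex} answers the question of~\cite{Zip10} for every convex polyhedron with a simple closed geodesic. Section~\ref{sec:ortho} unzips every genus-0 orthogonal polyhedron with no vertex of total angle $3\pi$. This class contains the \emph{simple orthogonal polyhedra} of Eppstein and Mumford~\cite{EM09}, in which three perpendicular edges meet at each vertex.

The status of the orthogonal case needs a comment. The table in the survey~\cite{OR19} marks it as settled. The survey gives no proof, and we know of none: the algorithms cited above produce a spiral \emph{strip}, but do not make the \emph{cut} a path.

From those algorithms we borrow the slicing into bands, and the device of two side-by-side strands joined across a face so that their development continues forward. We also use the standard ideas of train tracks and Dehn twists~\cite{PH92}.

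\subsection{Notation and Definitions}

Throughout, $P$ is a polyhedral surface homeomorphic to a sphere, viewed from outside. A \emph{vertex} is a point whose total angle differs from $2\pi$, and its \emph{curvature} is $2\pi$ minus that angle.

Let $\gamma$ be a directed simple polygonal path that contains every vertex. Cutting along $\gamma$ produces a flat disk bounded by two copies of $\gamma$, its left and right \emph{banks}. A \emph{development} of a flat disk is an orientation-preserving local isometry into the plane. We call $\gamma$ an unzipping if the development is injective on the closed disk. Thus all our nets are simple polygons, whose boundaries do not even touch themselves.

\section{Unzipping Convex Polyhedra}
\label{sec:convex}

In this section $P$ is convex and has a simple closed geodesic of length $L$. The geodesic avoids the vertices, so it has a neighborhood that is a flat cylinder $(\mathbb{R}/L\mathbb{Z})\times[0,\eta]$. The rest of $P$ consists of a bottom \emph{cap} $K^-$ and a top cap $K^+$.

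The cut will spiral across the cylinder three times. Seen from far away, the net will be a chain of three segments, with a cap at each joint and a set of slivers at each free end.

\subsection{The Caps}

Join each vertex to the boundary of its cap by a shortest path, called its \emph{slit}. A slit meets the boundary perpendicularly at its \emph{foot}. Shortest paths neither branch nor pass through vertices, so the slits are disjoint. The following lemma is a variant of an argument of Itoh, O'Rourke and V\^{\i}lcu~\cite{IOV10}.

\begin{lemma}
\label{lem:cap}
A cap cut along its slits develops injectively into a convex region, with the pieces of the cap boundary on the boundary of that region.
\end{lemma}
\begin{proof}
Glue into each slit a circular sector whose radius is the length of the slit and whose angle is the curvature of the vertex. The result is a flat disk. Its boundary has no corners, is locally convex, and turns by $2\pi$ in total. It therefore develops to a simple convex curve. The number of preimages of a point is the winding number of this curve about the point, so the disk develops injectively onto the region enclosed.
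\end{proof}

By Gauss--Bonnet, each cap has total curvature $2\pi$, so it contains at least two vertices. We may therefore choose vertices $u\in K^-$ and $u'\in K^+$ with curvatures $\kappa,\kappa'\in(0,\pi]$. Widen the slit of every \emph{other} vertex to a thin isosceles triangle, a \emph{tooth}, with its apex at the vertex and its base on the cap boundary. Make the teeth thin enough to avoid one another and the two remaining slits.

\subsection{The Cut Path}

We use real coordinates along the two boundary circles. On the bottom circle, choose $b_1<b_2<b_3<b_1+L$ so that $b_1$ is the foot of $u$ and the interval $(b_2,b_3)$ contains the bases of all bottom teeth. On the top circle, choose $a_1<a_2<a_3<a_1+L$ so that $a_3$ is the foot of $u'$ and $(a_1,a_2)$ contains the bases of all top teeth.

For a large integer $N$, let $\alpha_i$ be the helix that lifts to the segment from $(b_i,0)$ to $(a_i+NL,\eta)$. The three helices are disjoint. The path $\gamma$ proceeds as follows.
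\begin{enumerate}
\item Follow the slit from $u$ to $b_1$, and ascend $\alpha_1$.
\item Follow the top circle from $a_1$ to $a_2$, replacing the base of each tooth by its other two sides.
\item Descend $\alpha_2$, and follow the bottom circle from $b_2$ to $b_3$ in the same manner.
\item Ascend $\alpha_3$, and follow the slit from $a_3$ to $u'$.
\end{enumerate}
This path is simple and contains every vertex.

Let $R^\pm$ be the cut cap $K^\pm$ without its teeth. The helices divide the cylinder into three trapezoids:
\begin{itemize}
\item $J$, between $\alpha_3$ and $\alpha_1$, joins $R^-$ to $R^+$;
\item $S$, between $\alpha_1$ and $\alpha_2$, hangs from $R^-$ and carries the top teeth;
\item $S'$, between $\alpha_2$ and $\alpha_3$, hangs from $R^+$ and carries the bottom teeth.
\end{itemize}

\subsection{Completing the Unfolding}

\begin{lemma}
\label{lem:joint}
The union $R^-\cup J\cup S$ develops injectively, and so does $R^+\cup J\cup S'$.
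\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cap}, the edge along which $J$ or $S$ is attached lies on a supporting line of $R^-$. The rest of that trapezoid is strictly on the other side of the line. It remains to separate $J$ from $S$.

Place $u$ at the origin, with the copy of its slit next to $J$ running up to $(0,d)$. Extend $\alpha_1$ to a ray from $(0,d)$. Distance from the origin increases along this ray, so for each $r\ge d$ the ray has one point at distance $r$. Let $\psi(r)$ be the polar angle of that point, measured clockwise from straight up.

Before the slit is opened, $J$ and $S$ lie at heights at least $d$, to the left and right of the ray respectively. Opening the slit rotates $S$ clockwise by $\kappa$ about the origin. So at distance $r$, the polar angles of $J$ lie in $(-\pi/2,\psi(r)]$, and those of $S$ lie in $[\psi(r)+\kappa,\pi/2+\kappa)$. These intervals are disjoint modulo $2\pi$, because $0<\kappa\le\pi$. The second claim is the same argument rotated by $\pi$.
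\end{proof}

\begin{theorem}
\label{thm:convex}
Every convex polyhedron with a simple closed geodesic has an unzipping.
\end{theorem}
\begin{proof}
The teeth of one cap stand on disjoint bases along one edge of their trapezoid, and each projects onto its own base. So they overlap neither one another nor that trapezoid.

Identify the plane with $\mathbb{C}$, scale the development by $1/(NL)$, and let $N\to\infty$. The pieces have the following Hausdorff limits:
\[
R^-\to\{0\},\quad J\to[0,1],\quad R^+\to\{1\},\quad
S\to[0,e^{-i\kappa}],\quad S'\to[1,1-e^{-i\kappa'}].
\]
The teeth tend to the free ends of the last two segments. Since $\kappa,\kappa'\in(0,\pi]$, the three segments form a simple chain. For large $N$, pieces with disjoint limits are disjoint. All other pairs are covered by Lemma~\ref{lem:joint} and the first paragraph.
\end{proof}

A \emph{quasigeodesic} is a curve with angle at most $\pi$ on both sides at every point. Pogorelov proved that every convex polyhedron has a simple closed one; see~\cite[Ch.~24]{DO07}.

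\begin{corollary}
\label{cor:belt}
Cut any convex polyhedron along a simple closed quasigeodesic, and insert a flat cylinder of any positive height. The result is a convex polyhedron that has an unzipping.
\end{corollary}
\begin{proof}
If the quasigeodesic degenerates to a doubled segment, close the free end of the cylinder by folding it flat. In all cases we obtain a sphere with at most $2\pi$ of angle at each point. By Alexandrov's theorem~\cite[Ch.~23]{DO07}, it is isometric to a possibly flat convex polyhedron. The middle circle of the cylinder is a closed geodesic, and the proof of Theorem~\ref{thm:convex} is intrinsic.
\end{proof}

\section{Unzipping Orthogonal Polyhedra}
\label{sec:ortho}

Now let $P$ be an orthogonal polyhedron with axis-parallel edges and no vertex of total angle $3\pi$. Lemma~\ref{lem:cap} fails when there is negative curvature, so we proceed differently.

We first construct nested loops that together visit all the vertices, and then splice them into one spiral. The cut surface consists of a long \emph{spine}, which climbs up and to the right, and several dead-end \emph{arms}. Each arm is attached with a quarter turn, so it runs down and to the right, away from the spine.

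\subsection{Cores, Barriers and Stations}

The axis-perpendicular planes through the vertices divide $P$ into rectangles. We call these $x$-, $y$- or $z$-\emph{cells} according to their normals. Between consecutive $y$-planes, the $x$- and $z$-cells form flat cylinders, called \emph{bands}. Merge any two bands that share an entire boundary circle. The \emph{core} of a band is its middle third.

Define the \emph{upright} direction to be the $y$-direction on bands and the $z$-direction on $y$-cells. When two adjacent cells are unfolded, their upright directions agree unless one is an $x$-cell and the other a $y$-cell. In that case their common edge is parallel to $z$, and the two directions are perpendicular. A \emph{barrier} is a maximal segment made of such edges.

\begin{lemma}
Every vertex has total angle $3\pi/2$ or $5\pi/2$. The barriers are disjoint, and their endpoints are exactly the vertices. Each barrier has a band along one side and $y$-cells along the other.
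\end{lemma}
\begin{proof}
The cells at a grid point form a simple cycle in the octahedral graph on $\pm x,\pm y,\pm z$. By hypothesis its length is $3$, $4$ or $5$. Barrier edges correspond to visits to $\pm z$ that have one neighbor of type $x$ and one of type $y$.

The cycle switches between types $x$ and $y$ an even number of times: once at each such visit, and once at each arc joining the two types directly. Its length is the number of these direct arcs plus twice the number of visits to $\pm z$. So the number of barrier edges, which is at most two, has the same parity as the length. Thus exactly one barrier edge ends at a vertex. At a flat point there are none or two. If there are two, the cycle is $(z,\pm x,-z,\pm y)$ and the barrier passes straight through.
\end{proof}

Call a vertex \emph{small} if its angle is $3\pi/2$, and \emph{large} otherwise. A barrier is upright on its \emph{face side}, and perpendicular to upright on its \emph{band side}.

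Tilt the upright direction clockwise by a small angle $\eps$. Outside the cores, follow the tilted direction both ways until reaching a core or a barrier. We call the resulting segments \emph{threads}.

A thread that enters a band runs directly to its core. Hence a thread with both ends on barriers would lie in one $y$-plane, with a nonzero $x$-extent smaller than the grid spacing. This is impossible for small $\eps$. So the sets consisting of a barrier and all threads ending on it are disjoint and contractible. Thicken each slightly with neighboring threads, to obtain disjoint disks called \emph{stations}. The boundary of a station alternates between arcs on cores, its \emph{gates}, and threads, its \emph{sides}.

The remaining threads form finitely many parallelograms from core to core, called \emph{channels}. They cannot form an annulus. Such an annulus would contain no barrier, hence no $y$-cell, so it would join two bands that we have already merged.

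We need a precise picture of a station. The threads leaving the face side of its barrier all lean toward one endpoint $t$. Call the other endpoint $h$. Measuring angles from the face side, the threads at the endpoints are:
\begin{itemize}
\item at $t$: $o_t$ at angle $\pi-\eps$, and, if $t$ is large, $b_t$ at angle $2\pi-\eps$;
\item at $h$: $w$ at angle $\eps$, $o_h$ at angle $\pi+\eps$, and, if $h$ is large, $b_h$ at angle $2\pi+\eps$.
\end{itemize}
At a small endpoint $v$, put $b_v=o_v$.

The threads from the band side fill a strip between $b_t$ and $b_h$, which leads to a gate $B$. Those from the face side fill a strip between $w$ and $o_t$. This strip leads to a separate gate $W$ if $t$ is large, and to $B$ otherwise. If $h$ is large, $o_h$ leads to a further gate $M$. So a station has one, two or three gates, and we call it a \emph{pole}, a \emph{step} or a \emph{fork} accordingly.

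The cut will cross stations along fixed \emph{passages}. In a pole or a step, the passage is $o_t$, followed by the barrier, followed by $o_h$. It joins the two gates of a step, and returns to the single gate of a pole.

In a fork we choose one gate $c$ and use two disjoint passages, which join the other two gates to $c$. They are listed below, with the part leading to $c$ second.
\begin{center}
\begin{tabular}{c|cc|cc}
$c$ & through $t$ & through $h$ & angle at $t$ & angle at $h$\\ \hline
$B$ & $o_t,\ b_t$ & $o_h,\ b_h$ & $\pi-\eps$ & $\pi+\eps$\\
$W$ & $b_t,\ o_t$ & $o_h,\ w$ & $\pi/2+\eps$ & $3\pi/2-\eps$\\
$M$ & $o_t,\ m$ & $b_h,\ o_h$ & $3\pi/2+\eps$ & $\pi/2-\eps$
\end{tabular}
\end{center}
To define $m$, let $q$ be the point at a very small distance $\rho$ from $h$, perpendicular to the barrier on its face side. Then $m$ runs straight from $t$ to $q$, and continues parallel to $o_h$.

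The barrier of a fork is not cut. It divides the region between the passages into a part that leads to $c$ and a part that does not. The last two columns give the angles of the latter part. That part lies on the face side if $c=B$, and on the band side otherwise. On the side away from the barrier, each passage has angle exactly $\pi$, except for the one using $m$, which is nearly straight.

\subsection{Nested Loops}

A \emph{strand} is a simple curve that alternately crosses a channel from end to end, through its interior, and a core from one boundary circle to the other. For now only its topology matters. A \emph{front} $F$ is a directed closed strand. Let $U$ be the disk on its right.

The front cuts the cores and channels into pieces. We call the core pieces in $U$ \emph{sectors}, and the channel pieces in $U$ \emph{lanes}. A sector is either a rectangle or a whole core, and has two \emph{ends} on the core boundary. Removing a sector from $U$ leaves two components, one at each end. Along an end, mouths of lanes alternate with gates, and an end of a rectangle begins and finishes with a mouth. We use the same terms when there is no front and $U=P$.

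\begin{lemma}
\label{lem:finger}
Let $e$ be an end of a sector $\sigma$, and let $Z$ be the component of $U\setminus\sigma$ at $e$. A strand crossing $\sigma$ toward $e$ can be directed to the gate of a pole in $Z$, while staying in $\sigma\cup Z$ and using each sector and lane at most once.
\end{lemma}
\begin{proof}
We use induction on the number of sectors in $Z$. Suppose a lane leads from $e$ to another sector $\sigma'$. The component beyond $\sigma'$ lies in $Z$ and contains neither $\sigma'$ nor that lane. Take the lane and apply the induction hypothesis.

Otherwise every lane at $e$ returns to $e$, because $\sigma$ separates $U$. These lanes do not cross, so an innermost one joins two consecutive mouths. Its inner edge joins the endpoints of the gate between them. The station with that gate thus has only one side, and is a pole.
\end{proof}

Call a station in $U$ \emph{exposed} if some lane has a side of the station as one edge and a part of $F$ as the other.

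\begin{lemma}
\label{lem:last}
If every exposed station is a pole, then $U$ consists of a chain of sectors and lanes, closed off at each end by a pole and the lane around it.
\end{lemma}
\begin{proof}
Take an end $e$ of a rectangular sector, and consider its first lane. One edge of this lane lies on $F$.

If the other edge does too, the mouth is all of $e$. The lane then leads to an end of another rectangular sector, and fills that end as well.

If not, the other edge is a side of an exposed station, which must be a pole. The lane goes around the pole and returns to $e$ just beyond its gate, still bordered by $F$. So $e$ consists of these two mouths and the gate.

Starting from any rectangular sector, apply this in both directions. No sector repeats, since each separates $U$. We obtain a chain of the stated form whose boundary lies in $F$, so it is all of $U$.
\end{proof}

We now construct disjoint directed loops $C_0,\dots,C_k$ from strands and passages. Pushing $C_i$ to its right, just clear of the stations it visits, gives a front $F_i$. Let $U_i$ be the disk on the right of $F_i$. The loop $C_{i+1}$ will lie in $U_i$.

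To begin, apply Lemma~\ref{lem:finger} with $U=P$ to both ends of a core. This gives a strand between two poles. Join two parallel copies of it through the passages of those poles. The result is $C_0$, which we direct so that the thin disk between the copies is on its left.

Given $F_i$, start with a parallel copy just to its right. There are three cases.
\begin{enumerate}
\item \emph{Some step is exposed.} Reroute the copy through the passage of the step, in place of the adjacent lane.
\item \emph{No step is exposed, but some fork is.} Let $a$ and $b$ be the gates at the ends of its exposed side, and let $c$ be the third gate. Lemma~\ref{lem:finger} gives a strand from $c$, across the sector at $c$, to a pole beyond it. In place of the adjacent lane, go from $a$ to $c$ by one passage, out along the strand, through the pole, back along a parallel strand, and from $c$ to $b$ by the other passage. The thin disk enclosed by this excursion and the barrier of the fork is an \emph{arm}. It lies on the left of the loop.
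\item \emph{Only poles are exposed.} By Lemma~\ref{lem:last}, exactly two stations remain. Reroute the copy through both of their passages. This is the last loop $C_k$, and it has a thin disk on its right.
\end{enumerate}
The rerouted copy stays next to $F_i$, except that it moves past one mouth to reach each adjacent gate. So the excursion in case~2 can be drawn disjoint from it, and all the loops are simple. Each round removes a station from the disk. The process therefore ends, and every vertex lies on exactly one loop.

\subsection{The Spiral Path}

Choose a core crossing of $C_0$, and take its successive parallel copies in $C_1,\dots,C_k$. These crossings lie side by side, and none borders an arm. Let the one in $C_i$ run from $p_i$ to $p'_i$. Delete all of them, and join $p_i$ to $p'_{i+1}$ by disjoint arcs, for $0\le i<k$. This gives a simple path from $p'_0$ to $p_k$. Trim it to its first and last vertices, and call the result $\gamma$.

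Next we fix the geometry. In each channel, replace the arcs of $\gamma$ by threads in the same order. In each core, replace them by straight segments, adding $N$ full turns to every one in the direction in which the threads lean. In the universal cover of the core, the segments have the same order at both ends, so they are disjoint. For any prescribed $T$, a large $N$ makes all of them lean the same way as the threads and advance at least $T$ around the band.

Let $D$ be $P$ cut along $\gamma$. Each arm is attached to the rest of $D$ along the barrier of its fork, which we call its \emph{base}. Removing the arms leaves a disk $\Sigma$, the spine. Neither $\Sigma$ nor any arm has a barrier in its interior. Hence the upright direction develops to a constant direction on each of these pieces.

\subsection{Completing the Unfolding}

We write $(X,Y)$ for coordinates in the plane. A \emph{reversal} on a developed boundary is a corner, or a maximal horizontal edge, at which $Y$ changes from increasing to decreasing or the other way around.

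\begin{lemma}
\label{lem:mono}
Suppose a flat polygonal disk has all its boundary angles in $(0,2\pi)$, and its developed boundary has exactly two reversals. Then the development is injective, and every nonempty horizontal section of the image is a segment or a point.
\end{lemma}
\begin{proof}
The extreme values of $Y$ are attained only at the two reversals. Any intermediate level meets the boundary in two components, each a point or a horizontal edge. Since the angles are less than $2\pi$, exactly one horizontal segment enters the interior from each component. If the component is an edge, that segment prolongs it. Every maximal horizontal segment in the interior ends on the boundary. So the whole level set is one straight segment, which develops isometrically.
\end{proof}

\begin{lemma}
\label{lem:pieces}
The spine and each arm develop injectively.
\end{lemma}
\begin{proof}
Develop each piece with its upright direction vertical, and look for reversals. There is none where a thread meets a core crossing.

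On a pole or a step, the bank on the face side is nearly straight. The bank on the band side has a horizontal edge, with angle near $\pi/2$ at a small vertex and near $3\pi/2$ at a large one. This edge is a reversal for a pole, but not for a step.

At a fork the right banks are straight or nearly so. The table shows that the part of $\partial\Sigma$ along the base has no reversal either.

At an end of $\gamma$, the boundary runs along both sides of the barrier of a pole. Its three angles there are near $\pi/2$, equal to $3\pi/2$, and near $\pi$, in that order. Again there is no reversal.

So $\Sigma$ has exactly two reversals: one on the left bank at the second pole of $C_0$, and one on the right bank at the first pole of $C_k$. An arm has one reversal at its pole. Its only other reversal is the base if $c=B$, the corner $h$ if $c=W$, and the corner $t$ if $c=M$. All the angles are less than $2\pi$, so Lemma~\ref{lem:mono} applies.
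\end{proof}

Follow $\partial\Sigma$ from the first of its two reversals to the second, with $\Sigma$ on the left. This chain $R$ contains all the bases. Place $\Sigma$ so that upright is vertical and $R$ ascends. Then $R$ is the right boundary of $\Sigma$.

Along $R$, every thread has direction $(\sin\eps,\cos\eps)$, and every core crossing moves up and at least $T$ to the right. A visit to a station moves left by at most $\ell$, the length of the longest barrier. A core crossing separates any two such visits.

\begin{lemma}
\label{lem:arm}
If $T>\ell$, each developed arm meets the spine only in its base.
\end{lemma}
\begin{proof}
Let $R$ traverse the base from $v$ to $v'$. By the preceding paragraph, every point of $R$ before $v$ has $X<X(v)$.

The base must be vertical if $\Sigma$ is on its face side, and horizontal otherwise. Since $R$ arrives at $v$ in direction $(\sin\eps,\cos\eps)$, the angles in the table leave one possibility in each case:
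\begin{itemize}
\item if $c=B$, then $v=t$ and the base points up;
\item if $c=W$, then $v=h$ and the base points right;
\item if $c=M$, then $v=h$ and the base points left.
\end{itemize}

The passage through $v$ has angle $\pi$ on its right bank, and therefore $3\pi/2$ on its left bank. So the boundary of the arm leaves $v$ in direction $(\cos\eps,-\sin\eps)$. The arm is thus turned clockwise by $\pi/2$ relative to the spine. Along its two boundary chains, from the base to the pole, all threads and core crossings move strictly right and down. The barrier of the pole joins the two chains by a vertical edge.

We claim that every boundary point of the arm outside the base is strictly to the right of all points of $R$ at the same height.

If $c=B$ or $c=W$, such a point has $X>X(v)$ and $Y<Y(v')$. All points of $R$ below height $Y(v')$ have $X\le X(v)$, which proves the claim.

If $c=M$, the chain from $v'$ first runs to $q$, which is at distance $\rho$ directly above $v$. Since $\rho$ is small, the part of $R$ between heights $Y(v)$ and $Y(v)+\rho$ is the steep thread leaving $v'$. The segment $v'q$ lies to the right of this thread. All other boundary points outside the base have $X>X(v)$ and $Y\le Y(v)+\rho$, and at these heights $R$ has $X\le X(v)$. This proves the claim in the last case.

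From any interior point of the arm, moving left leads to the boundary of the arm. So the interior also lies strictly to the right of $R$, and misses $\Sigma$.
\end{proof}

We can now finish the argument.

\begin{theorem}
\label{thm:ortho}
Every orthogonal polyhedron of genus zero with no vertex of total angle $3\pi$ has an unzipping. In particular, every simple orthogonal polyhedron has one.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:pieces} and~\ref{lem:arm}, it remains to separate the arms from one another. Let $H$ bound the extent of every arm in its own upright direction. Adding turns in the cores does not change this extent, so $H$ is independent of $N$.

In the development of $D$, the upright direction of each arm is horizontal. The arm at $v$ therefore lies in the strip $|X-X(v)|\le H$. From one base to the next, $X(v)$ increases by at least $T-\ell$. Choosing $T>2H+\ell$ makes these strips disjoint, so $D$ develops injectively.

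Finally, at a vertex with three mutually perpendicular edges, each of the three face angles is $\pi/2$ or $3\pi/2$. Their sum is an odd multiple of $\pi/2$, and so is not $3\pi$.
\end{proof}

\section{Conclusion}

Each of our theorems has a hypothesis that we could not remove. Theorem~\ref{thm:convex} needs a cylinder around which the cut can wind without turning. A generic convex polyhedron has none, so the question of~\cite{Zip10} remains open. Corollary~\ref{cor:belt} does show that any counterexample would stop being one after an arbitrarily thin belt is inserted.

Theorem~\ref{thm:ortho} needs negative curvature to come in pairs of distinct vertices, because an arm gets its quarter turn by passing between them. A vertex of total angle $3\pi$ leaves no such opening. The arm then heads in the same general direction as the spine, and the two may cross. Such vertices are common in polycubes, and handling them is the natural next step.

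\end{document}
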